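\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\oo{\infty}
\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\M{\mathbb{M}}
\def\LL{\mathbb{L}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\V{\mathcal{V}}
\def\one{\mathbf{1}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\para{\par\smallskip}

\title[Indices along lattice directions and the Borel map]
{Indices along lattice directions and the Borel map for weight sequences in several variables}
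\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In one variable, a single index of O-regular variation governs the theorems of Borel and Borel--Ritt in Carleman classes. We treat classes defined by a log-convex sequence depending on a multi-index, with no product structure and no moderate growth, and show that the answer is arithmetic: there is one condition for each direction of the integer lattice, expressed by a lower Matuszewska index. For sequences of at most doubly exponential growth, we characterize the existence of extension operators in $\R^d$ and determine the interior of the set of openings of polysectors for which the Borel map is surjective. In particular, Borel's theorem holds in a multi-anisotropic Gevrey class exactly when its Newton polytope contains no lattice point other than the origin, even if the class has no cut-off functions. In a degenerate situation, not decided by the indices, surjectivity turns out to be equivalent to the Brjuno condition.
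\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be either $\R^d$ or a polysector $S_\theta=\{z:|\arg z_j|<\pi\theta_j/2,\ 1\le j\le d\}$, where each $z_j$ ranges over the Riemann surface of the logarithm. A Carleman class in $G$ is formed by the smooth, respectively holomorphic, functions such that
\begin{equation}\label{eq:norm}
\|f\|_h:=\sup_{z\in G,\ \a\in\N_0^d}\frac{|\partial^\a f(z)|}{h^{|\a|}M_\a}<\oo
\end{equation}
for some $h>0$ (Roumieu case) or for every $h>0$ (Beurling case). The Borel problem asks whether every family of numbers with the corresponding bounds is the family of derivatives at the origin of a function in the class.\para

For $G=\R$ it was solved by H.-J.~Petzsche~\cite{Pe} by means of his condition $(\ga_1)$, which also yields a continuous linear extension operator in the Beurling case. For sectors, after the work of J.~Schmets and M.~Valdivia~\cite{SV}, V.~Thilliez~\cite{Th} obtained extension operators for strongly regular sequences and openings below a bound given by a growth index $\ga(\M)$. His hypotheses were relaxed in~\cite{De,JSS21,Mi}. J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS} identified $\ga(\M)$ with the lower Matuszewska index of the quotients $M_{p+1}/M_p$, and $(\ga_1)$ with the inequality $\ga(\M)>1$. Thus one number accounts for the theory in one variable.\para

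Classes given by a general multi-sequence $\M=(M_\a)$ go back to P.~Lelong~\cite{Le} and C.~Roumieu~\cite{Ro}. They include the multi-anisotropic Gevrey classes attached to a Newton polytope, which are used for multi-quasielliptic operators, see~\cite{Za,Bo}. Their quasianalyticity has been studied (see~\cite{Le} and the account in~\cite{LSq}), and the appropriate notion of logarithmic convexity was analyzed by C.~Boiti, D.~Jornet, A.~Oliaro and G.~Schindl~\cite{BJOS}. However, the Borel--Ritt theorems in several variables that we know of, due to Y.~Haraoka~\cite{Ha}, J.~Sanz~\cite{Sa}, and A.~Lastra, S.~Malek and J.~Sanz~\cite{LS,LMS}, concern products of Gevrey sequences or sequences depending only on $|\a|$. There the variables can be treated one at a time. In general this is impossible: the class need not be an algebra, it may lack cut-off functions, and we will see that the coordinate directions do not decide the problem.\para

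This paper shows what takes their place. For a primitive lattice vector $v\in\N_0^d$, let $\ga_v(\M)$ be the lower Matuszewska index of the quotients $M_{\a+v}/M_\a$, taken uniformly along all the lattice lines parallel to $v$. The relevant conditions are
$$
\ga_v(\M)>1\ \text{ for all }v\quad(G=\R^d),\qquad\quad
\ga_v(\M)>2+\sum_{j=1}^d v_j(\theta_j-1)\ \text{ for all }v\quad(G=S_\theta).
$$

The second section introduces these indices, a version $\ga(\M)$ of Thilliez's index, and a uniform convexity condition (uc) which holds whenever $\ga(\M)>0$. The third section contains the main step, Proposition~\ref{prop:core}, which bounds the coefficients of a polynomial in terms of a weighted bound at its real points. If this estimate fails, a limit process produces a plurisubharmonic function of a single monomial. Irrational exponents are excluded by periodicity, and rational ones by the index $\ga_v$. Extension operators follow by duality. The fourth section obtains the converse implications from a Mellin transform, under the mild restriction $\log M_\a\le C^{1+|\a|}$.\para

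The main results are collected in the fifth section. By Theorem~\ref{th:real}, a Beurling extension operator exists in $\R^d$ if and only if (uc) holds and all the $\ga_v(\M)$ exceed $1$. Under (uc), the same inequalities characterize surjectivity in both the Roumieu and the Beurling case. Theorem~\ref{th:sector} is the counterpart for polysectors. We deduce a criterion for the Stieltjes moment problem in the orthant, and the complete solution for multi-anisotropic Gevrey classes (Corollary~\ref{cor:polytope}).\para

We do not characterize mere surjectivity when the convexity conditions in these theorems degenerate. The last section shows that the problem then changes in nature. For $M_\a=\exp((\a_1-\kappa\a_2)^2)$, with $\kappa$ irrational, all the $\ga_v(\M)$ are infinite, and the Roumieu Borel map is surjective if and only if $\kappa$ is a Brjuno number. It follows that, for $d=2$, Roumieu surjectivity no longer implies the existence of a Beurling extension operator.

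\section{Weight sequences in several variables and O-regular variation}

\subsection{Weight sequences and Carleman classes}

We write $|x|=\sum|x_j|$, $\|x\|$ for the Euclidean norm, $\one=(1,\dots,1)$ and $0^0=1$. Inequalities between vectors are meant coordinatewise. The set of vectors in $\N_0^d$ whose entries have greatest common divisor $1$ is denoted by $\V$. The letter $C$ stands for constants that may change from line to line, unless stated otherwise.\para

A sequence $\M=(M_\a)_{\a\in\N_0^d}$ of positive numbers is \textit{logarithmically convex} (lc) if $\a\mapsto\log M_\a$ is a supremum of affine functions. It is a \textit{weight sequence} if moreover $M_0=1$ and $M_\a^{1/|\a|}\to\oo$ as $|\a|\to\oo$; for such sequences this is the notion of convexity used in~\cite{BJOS}. We write $\M\approx\LL$ if $|\log(M_\a/L_\a)|\le C(1+|\a|)$. Only for the necessary conditions we will use
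$$
\text{(sm)}\qquad \exists C>1:\ \ \forall\a\in\N_0^d,\quad \log M_\a\le C^{1+|\a|}.
$$
For $d=1$ this amounts to the condition of shifted moments in~\cite{Mi}. It is much weaker than stability under derivation.\para

Let $\A_{\M,h}(G)$ be the Banach space defined by~\eqref{eq:norm}, and let $\Lambda_{\M,h}$ be that of the families $(a_\a)$ with $\sup|a_\a|/(h^{|\a|}M_\a)<\oo$. Their unions over $h>0$ are the Roumieu spaces $\A_{\{\M\}}(G)$, $\Lambda_{\{\M\}}$, and their intersections are the Beurling (Fr\'echet) spaces $\A_{(\M)}(G)$, $\Lambda_{(\M)}$. In a polysector, a function with bounded derivatives has uniform limits, together with its derivatives, as any group of variables tends to $0$. Hence the \textit{Borel map} $\B f=(\partial^\a f(0))_\a$ is always defined.

We say that $\M$ \textit{has extension operators in $G$} if $\B$ admits a continuous linear right inverse $\Lambda_{(\M)}\to\A_{(\M)}(G)$ and also, for some $c>0$ and every $h>0$, a continuous linear right inverse $\Lambda_{\M,h}\to\A_{\M,ch}(G)$. Then $\B$ is surjective in both cases.

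\subsection{Growth indices}

\begin{definition}
For $v\in\V$ put $m_v(\a):=M_{\a+v}/M_\a$. The \textit{index of $\M$ along $v$}, $\ga_v(\M)$, is the supremum of the $\ga\in\R$ for which there is $C>0$ with
$$
\frac{m_v(\a)}{(1+|\a|)^\ga}\le C\,\frac{m_v(\a+kv)}{(1+|\a+kv|)^\ga},\qquad \a\in\N_0^d,\ k\in\N_0.
$$
We denote by $\ga(\M)$ the supremum of the $\ga\in\R$ such that $(M_\a|\a|^{-\ga|\a|})_\a\approx\LL$ for some (lc) sequence $\LL$.
\end{definition}

Both properties persist when $\ga$ decreases, and $\ga_v(\M)\ge0$ if $\M$ is (lc). For a weight sequence in one variable both indices equal Thilliez's, by~\cite[Th.~3.10, Cor.~3.14]{JSS}. Given $\theta\in\R^d$, we define $\M^\theta$ by
$$
M^\theta_\a:=M_\a\,|\a|^{(\one-\theta)\cdot\a}.
$$
Its quotients along $v$ are comparable to $m_v(\a)(1+|\a|)^{(\one-\theta)\cdot v}$. Therefore
\begin{equation}\label{eq:shift}
\ga_v(\M^\theta)=\ga_v(\M)+(\one-\theta)\cdot v,\qquad \ga(\M^{\theta+\de\one})=\ga(\M^\theta)-\de .
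\end{equation}

The passage from $\M$ to $\M^\theta$ will be carried out with the functions $g_c(\la):=(1+\la)^{c(1+\la)}$, $c\in\R$. Since $0\le\a_j\log(|\a|/\a_j)\le|\a|$, we have $(\prod_jg_{c_j}(\a_j))_\a\approx(|\a|^{c\cdot\a})_\a$ for $c\in\R^d$. For $w=x+iy$ with $x>0$,
$$
\re(w\log w)=x\log x-\tfrac\pi2|y|+x\log(|w|/x)+|y|\arctan(x/|y|),
$$
and for every $\de>0$ the sum of the last two terms lies between $0$ and $\de|y|+C_\de x$. Consequently,
\begin{equation}\label{eq:gc}
|g_c(x+iy)|\le C_{c,\de}^{1+x}\,g_c(x)\,e^{(\de-c\pi/2)|y|},\qquad x\ge-1/2 .
\end{equation}

\subsection{Indices and tangent planes}

\begin{definition}
$\M$ is \textit{uniformly convex} (uc) if there are affine functions $\ell_\a$, $\a\ne0$, with $\ell_\a(\a)=\log M_\a$, such that for every $H>0$ there is $C_H>0$ with
$$
E_\a(\b):=\log M_\b-\ell_\a(\b)\ge H|\b|-C_H|\a|,\qquad \a,\b\in\N_0^d,\ \a\neq0 .
$$
\end{definition}

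We abbreviate $L_{\a\b}:=\log^+(|\b|/|\a|)$ and consider the inequalities
\begin{align}
E_\a(\b)&\ge|\b|\,\psi(L_{\a\b})-C(|\a|+|\b|), &&\a\ne0,\ \b\in\N_0^d,\label{eq:A}\\
E_\a(\b)&\ge\frac{s_v}{|v|}\,|\b|\,L_{\a\b}-C_v(|\a|+|\b|), &&\a\ne0,\ \b\in(\a+\Z v)\cap\N_0^d.\label{eq:B}
\end{align}

\begin{lemma}\label{lem:tangent}
Let $\M$ be any positive sequence.
\begin{enumerate}[(i)]
\item If $\ga(\M)>\ep>0$, then (uc) holds, and \eqref{eq:A} is valid for $\psi(t)=\ep t$.
\item If (uc) holds, then \eqref{eq:A} is valid for some concave, increasing and unbounded $\psi$ with $\psi(0)=0$ and $\psi(t)=o(t)$ as $t\to\oo$.
\item If (uc) holds and $0<s_v<\ga_v(\M)$, then \eqref{eq:B} is valid for some $C_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\log M_\b=\phi(\b)+\ep|\b|\log|\b|+O(1+|\b|)$, where $\phi$ is a supremum of affine functions, and take an affine $\ell\le\phi$ with $\ell(\a)\ge\phi(\a)-1$. Let $\ell_\a(\b)$ be $\ell(\b)+\ep|\b|\log|\a|$ plus the constant, of size $O(|\a|)$, that gives $\ell_\a(\a)=\log M_\a$. Since $|\b|\log(|\b|/|\a|)\ge|\b|L_{\a\b}-|\a|$, we get~\eqref{eq:A}, which implies (uc).\para

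(ii) Choose $0=t_0<t_1<\cdots$ with $t_{k+1}-t_k$ increasing to $\oo$ and $e^{t_k}\ge C_{k+2}$ for $k\ge1$. Let $\psi$ be piecewise linear with $\psi(t_k)=k$. If $t_k\le L_{\a\b}<t_{k+1}$ with $k\ge1$, then $E_\a(\b)\ge(k+1)|\b|$. If $L_{\a\b}<t_1$, use (uc) with $H=1$.\para

(iii) Put $n=|\a|$ and $r_k=\log m_v(\a+kv)-\nabla\ell_\a\cdot v$, so that $E_\a(\a+jv)=\sum_{k<j}r_k$. By (uc) with $j=n$, there is $k_0<n$ with $r_{k_0}\ge-C$. The definition of $\ga_v$ gives $r_k\ge s_v\log(k/n)-C$ for $k\ge n$. Summing, $E_\a(\a+jv)\ge s_vj\log(j/n)-Cj$ for $j\ge n$, and this is~\eqref{eq:B} because $|\a+jv|=n+j|v|$. For $j<n$ the quantity $L_{\a\b}$ is bounded, and (uc) suffices.
\end{proof}

For $\tau\in\{1,2\}$, a sequence with $M_0=1$ is called \textit{$\tau$-admissible} if \eqref{eq:A} holds with $\psi$ as in (ii) and, for every $v\in\V$, \eqref{eq:B} holds with some $s_v>\tau$. We refer to $\psi$, $C$, $(s_v)$ and $(C_v)$ as its \textit{data}.

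\section{Weighted polynomials and extension operators}

The reduction of the Borel problem to an estimate of Phragm\'en--Lindel\"of type is classical, see L.~Carleson~\cite{Ca} and R.~Meise and B.~A.~Taylor~\cite{MT}. Our task is to prove such an estimate from information on lattice lines.

\subsection{An estimate for the coefficients}

We put $X_1=\R^d$, $X_2=[0,\oo)^d$ and $\omega_\M(\xi)=\sup_\b\log(|\xi^\b|/M_\b)$. We will use the following facts, see~\cite[Th.~3.2.12, Th.~3.2.13]{Ho}. A sequence of plurisubharmonic functions in $\C^d$ which is locally uniformly bounded above, and does not tend to $-\oo$ locally uniformly, has a subsequence $(u_\nu)$ converging in $L^1_{\rm loc}$ to a plurisubharmonic function $u$. Moreover, $\limsup_\nu\max_Ku_\nu\le\max_Ku$ for every compact set $K$ (Hartogs' lemma).

\begin{proposition}\label{prop:core}
Let $\M$ be $\tau$-admissible. There is $A>0$, depending only on $d$ and the data, such that every polynomial $Q(\zeta)=\sum Q_\b\zeta^\b$ with $|Q|\le e^{\omega_\M}$ on $X_\tau$ satisfies
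$$
|Q_\b|\le A^{|\b|}/M_\b,\qquad \b\in\N_0^d .
$$
\end{proposition}

\begin{proof}
In this proof $C$ is the constant in~\eqref{eq:A}. Clearly $|Q_0|\le1$. For $\b\ne0$ put
$$
\hat\b=\b/|\b|,\qquad G(\b)=|\b|^{-1}\log(|Q_\b|M_\b).
$$
If the statement fails, there are sequences $\M$ with the same data and polynomials $Q$, both depending on $\nu\in\N$, such that $4R:=\max_\b G(\b)\to\oo$ as $\nu\to\oo$. We omit $\nu$ from most of the notation.\para

\textit{Choice of a coefficient.} We combine the idea of P\'olya peaks (see~\cite{DS}) with the usual way of exposing a point of a convex set. Let $\a\neq0$ maximize $G(\b)+R\|\hat\b\|^2$, and put $n=|\a|$. Then $G(\a)\ge3R$, so the vector
$$
a:=\big(G(\a)+2R\|\hat\a\|^2\big)\one-2R\hat\a
$$
satisfies $a\ge R\one$. Expanding $\|\hat\b\|^2$ about $\hat\a$, we obtain
$$
\log(|Q_\b|M_\b)\le a\cdot\b-R|\b|\,\|\hat\b-\hat\a\|^2,
$$
with equality for $\b=\a$. This also holds for $\b=0$ if the last term is read as $0$.

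Let $P$ be the polynomial with coefficients $P_\b=Q_\b e^{\ell_\a(\b)-a\cdot\b}$. It is obtained from $Q$ by multiplying the variables and the polynomial by positive constants. We have
\begin{equation}\label{eq:P}
|P_\a|=1,\qquad \log|P_\b|\le-E_\a(\b)-R|\b|\,\|\hat\b-\hat\a\|^2 .
\end{equation}
By the hypothesis on $Q$ and~\eqref{eq:A},
\begin{equation}\label{eq:Preal}
|P(\xi)|\le\sup_\b e^{-E_\a(\b)-a\cdot\b}|\xi^\b|\le e^{Cn}\qquad\text{for }\xi\in X_\tau,\ \max_j|\xi_j|\le e^{R-C}.
\end{equation}

\textit{Passage to the limit.} Define $u_\nu(z)=n^{-1}\log|P(e^{z_1},\dots,e^{z_d})|$. For $x\in\R^d$ we have
$$
\hat\b\cdot x-R\|\hat\b-\hat\a\|^2\le\hat\a\cdot x+\|x\|^2/(4R).
$$
Since $\sum_\b e^{-|\b|}\le e^d$, from \eqref{eq:A} and~\eqref{eq:P} we get, writing $r=|\b|/n$,
$$
u_\nu(x+iy)\le F\Big(\hat\a\cdot x+\frac{\|x\|^2}{4R}\Big),\qquad F(t):=d+C+\sup_{r\ge0}r\big(C+1+t-\psi(\log^+r)\big).
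$$
The function $F$ is finite and convex, hence continuous. On the other hand, Cauchy's inequality for $P_\a$ gives
\begin{equation}\label{eq:lower}
\max_{y\in[0,2\pi]^d}u_\nu(t\one+iy)\ge t,\qquad t\in\R.
\end{equation}

Passing to a subsequence, we may assume that $\hat\a\to b$, where $b\ge0$ and $|b|=1$, and that $u_\nu\to u$ as above. Then $u(z)\le F(b\cdot\re z)$. So $u$ is bounded above on each complex hyperplane $b\cdot z=\text{const}$, and by Liouville's theorem it is constant there. Hence
$$
u(z)=U(b\cdot z),
$$
where $U(s):=u(s\one)$ is subharmonic in $\C$ and has the periods $2\pi ib_1,\dots,2\pi ib_d$. By~\eqref{eq:lower} and Hartogs' lemma, $U$ is not bounded above.

Let $z^0\in\R^d+i\pi\tau\Z^d$. For large $\nu$, \eqref{eq:Preal} gives $u_\nu\le C$ on $z^0+[-1,1]^d$. Let $\varpi$ be the harmonic measure of the unit circle in the two half-discs cut by $(-1,1)$, extended by $0$ to this interval. The two-constants theorem, applied in each variable, yields
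$$
u_\nu(z^0+z)\le C+C'\sum_j\varpi(z_j),\qquad \max_j|z_j|<1,
$$
with $C'$ independent of $\nu$. The right-hand side is continuous, so $u(z^0)\le C$. We have shown that
\begin{equation}\label{eq:lines}
U(s)\le C\qquad\text{if }\im s\in\pi\tau\,(b\cdot\Z^d).
\end{equation}

\textit{Irrational directions.} Suppose that the group $b\cdot\Z^d$ is dense in $\R$. Translation is continuous in $L^1_{\rm loc}$, so every imaginary number is a period of $U$. Then $U\le C$ everywhere by~\eqref{eq:lines}, a contradiction.\para

\textit{Rational directions.} Otherwise $b=v/|v|$ for some $v\in\V$, and $b\cdot\Z^d=\Z/|v|$. Now \eqref{eq:lines} means that $u(z)\le C$ whenever $v\cdot\im z\in\pi\tau\Z$. Consider the group $\mathbb{T}_v=\{\eta\in\C^d:|\eta_j|=1,\ \eta^v=1\}$ with its normalized Haar measure. The characters that are trivial on it are $\eta^{kv}$, $k\in\Z$, so
$$
P^v(\zeta):=\sum_{\b\in\a+\Z v}P_\b\zeta^\b=\int_{\mathbb{T}_v}P(\eta_1\zeta_1,\dots,\eta_d\zeta_d)\,\eta^{-\a}\,d\eta .
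$$
The functions $w_\nu(s)=n^{-1}\log|P^v(e^{s/|v|}\one)|$ are subharmonic and $2\pi i$-periodic. By this formula and Hartogs' lemma, $w_\nu\le C+o(1)$ uniformly on the compact subsets of the lines $\im s\in\pi\tau\Z$. By \eqref{eq:B} and~\eqref{eq:P}, for $t=\re s$ we have
$$
w_\nu(s)\le d+C_v+\sup_{r\ge0}r\Big(C_v+1+\frac{t-s_v\log^+r}{|v|}\Big)\le C''(1+e^{t/s_v}).
$$
Apply the maximum principle in the rectangles bounded by $\re s=\pm T$ and two consecutive lines $\im s\in\pi\tau\Z$. For fixed $t$, the vertical sides have harmonic measure $O(e^{-T/\tau})$ at the points with $\re s=t$. Therefore
$$
\limsup_{\nu\to\oo}\max_{\re s=t}w_\nu(s)\le C+O(e^{T/s_v-T/\tau}).
$$
As $s_v>\tau$, the error tends to $0$ when $T\to\oo$. But $|P_\a|=1$ implies $\max_{\re s=t}w_\nu(s)\ge t/|v|$. This is a contradiction for $t>C|v|$.
\end{proof}

\subsection{Construction of the operators}

\begin{lemma}\label{lem:measures}
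If $\M$ is $\tau$-admissible, there are complex measures $\mu_\a$ on $X_\tau$, and for each $h>0$ a constant $A_h$, such that
$$
\int\xi^\b\,d\mu_\a=\de_{\a\b},\qquad \int|\xi^\b|\,d|\mu_\a|\le A_h^{|\a|}h^{|\b|}\frac{M_\b}{M_\a},\qquad \a,\b\in\N_0^d.
$$
\end{lemma}

\begin{proof}
Let $\mu_0$ be the Dirac mass at $0$. For $n\in\N$ put $M^{(n)}_\b=M_\b\exp\big(-\frac12|\b|\psi(\log^+(|\b|/n))\big)$. Since $\psi$ is increasing and subadditive,
$$
|\b|\,\psi(\log^+(|\b|/n))\le|\b|\,\psi(\log^+(|\a|/n))+|\b|\,\psi(L_{\a\b}),
$$
with equality for $\b=\a$. The first term on the right is linear in $\b$ and can be absorbed in $\ell_\a$. As $\psi(t)=o(t)$, the sequences $\M^{(n)}$ are $\tau$-admissible with data independent of $n$: one takes $\psi/2$ and slightly smaller numbers $s_v$.

Let $n=|\a|\ge1$ and $\omega=\omega_{\M^{(n)}}$. This function is finite and continuous by~\eqref{eq:A}, and $Qe^{-\omega}\in C_0(X_\tau)$ for every polynomial $Q$. By Proposition~\ref{prop:core}, the functional $Qe^{-\omega}\mapsto Q_\a$ has norm at most $A^n/M_\a$. The theorems of Hahn--Banach and Riesz provide $\mu_\a$ with the required moments and $\int e^\omega d|\mu_\a|\le A^n/M_\a$. Finally, $|\xi^\b|\le M^{(n)}_\b e^{\omega(\xi)}$, and $M_\b^{(n)}\le C_h^nh^{|\b|}M_\b$ because $\psi$ is unbounded.
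\end{proof}

\begin{proposition}\label{prop:ext}
\begin{enumerate}[(i)]
\item If $\M$ is $1$-admissible, it has extension operators in $\R^d$.
\item If $\M^{\theta+\de\one}$ is $2$-admissible for some $\de>0$, then $\M$ has extension operators in $S_\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find functions $\chi_\a$ such that, for every $h>0$,
\begin{equation}\label{eq:chi}
\partial^\b\chi_\a(0)=\de_{\a\b},\qquad\|\chi_\a\|_h\le A_h^{1+|\a|}/M_\a .
\end{equation}
Indeed, $a\mapsto\sum a_\a\chi_\a$ is then a right inverse in the Beurling case. Using only the estimate for $\|\chi_\a\|_1$, the map $a\mapsto\sum a_\a t^{-|\a|}\chi_\a(t\,\cdot)$, with $t=2A_1h$, is a right inverse $\Lambda_{\M,h}\to\A_{\M,t}(G)$.\para

(i) Take $\chi_\a(x)=i^{-|\a|}\int e^{ix\cdot\xi}\,d\mu_\a(\xi)$.\para

(ii) Put $c_j=\theta_j+\de-1$ and, for $|\arg z|<\pi\theta_j/2$ and $p\in\N_0$,
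$$
K_{j,p}(z)=\frac{(-1)^p}{2\pi i}\int_{\re\la=-1/2}\Gamma(-\la)\,g_{c_j}(\la+p)\,z^\la\,d\la .
$$
By~\eqref{eq:gc} and Stirling's formula, on $\re\la=\pm1/2$ the integrand is bounded by
$$
C^{1+p}g_{c_j}(p)\,|z|^{\pm1/2}e^{-(\pi/2-1)\de|\im\la|},
$$
and it also decays exponentially between these lines. Differentiating and shifting the contour, we get $K_{j,p}'=K_{j,p+1}$. For $|z|\ge1$ we estimate $K_{j,p}$ directly. For $|z|\le1$ we move the contour to $\re\la=1/2$, crossing the pole at $0$. Thus $K_j:=K_{j,0}$ satisfies
$$
|K_j^{(p)}|\le C^{1+p}g_{c_j}(p),\qquad K_j^{(p)}(0)=(-1)^pg_{c_j}(p).
$$
Let $\mu_\a$ be the measures on $X_2$ given by Lemma~\ref{lem:measures} for $\M^{\theta+\de\one}$, and set
$$
\chi_\a(z)=\int\prod_{j=1}^d\frac{K_j(\xi_jz_j)}{K_j^{(\a_j)}(0)}\,d\mu_\a(\xi).
$$
Since $(M^{\theta+\de\one}_\b\prod_jg_{c_j}(\b_j))_\b\approx\M$, we obtain~\eqref{eq:chi}.
\end{proof}

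\section{Mellin transforms and necessary conditions}

Throughout this section $\M$ is a weight sequence with (sm). In order to treat both domains together, we put $\tau=2$ if $G=S_\theta$, and $\tau=1$, $\theta=\one$ if $G=\R^d$. We also write
$$
\tau_v:=\tau+v\cdot(\theta-\one),\qquad W(y):=\prod_{j=1}^d(1+|y_j|)^2e^{\pi(1-\theta_j)|y_j|/2}.
$$

Suppose that $\B$ is surjective in the Roumieu or in the Beurling case. By Grothendieck's factorization theorem applied to $\Lambda_{\M,1}$, respectively by the open mapping theorem, there are $C_0\geq1$ and functions $f_\a$, $\a\ne0$, with
\begin{equation}\label{eq:falpha}
\partial^\b f_\a(0)=\de_{\a\b}M_\a,\qquad\|f_\a\|_{C_0}\le C_0^{|\a|}.
\end{equation}
When dealing with a given $f_\a$, we set equal to $0$ the variables $z_j$ with $\a_j=0$. This allows us to assume $\a\ge\one$, provided that we only use multi-indices in the \textit{face of $\a$}, namely $\{\b:\b_j=0\text{ whenever }\a_j=0\}$. There are finitely many faces, so the constants remain uniform.\para

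We will use the three lines theorem in the following form. If a holomorphic function of at most exponential growth in a vertical strip of width at most $1$ is bounded by $B_i(1+|y|)^ke^{c|y|}$ on its edges, $i=0,1$, then these bounds interpolate geometrically, up to a factor depending only on $k$ and $c$. To see this, divide by $(2+s-x_0)^k\cos^c(s-x_0)$, where $x_0$ is the middle abscissa.

\subsection{Interpolation of the derivatives}

\begin{lemma}\label{lem:mellin}
For $\a\ge\one$ and $f_\a$ as in~\eqref{eq:falpha}, there is a holomorphic function $D$ in $(0,\oo)^d+i\R^d$ with the following properties.
\begin{enumerate}[(i)]
\item $|D(\a)|=M_\a$, and $D(\b)=0$ at the other points $\b\ge\one$ of $\a+(2/\tau)\Z^d$.
\item $D(x+iy)/W(y)$ is bounded when $x$ stays in a compact set.
\item If $h>0$, $\b\in\N_0^d$ and $0<\eta\le A^{-1-|\b|}$, then
$$
|D(x+iy)|\le A\,\eta^{-2d}\,\|f_\a\|_h\,h^{|x|}M_\b\,W(y)
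$$
for $x=\b+\eta\one$, and also for $x=\b$ if $\b\ge\one$. Here $A\ge2d$ depends only on $\M$ and $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Riesz distributions $Y_\la=t_+^{-\la-1}/\Gamma(-\la)$ are entire in $\la$, with $Y_\la'=Y_{\la+1}$ and $Y_p=\de^{(p)}$. For $\re\la>0$ they act on the functions $\varphi$ with bounded derivatives in $[0,\oo)$. If $p\in\N_0$, $0<\re\sigma<1$ and $a>0$, then
\begin{equation}\label{eq:riesz}
\langle Y_{p+\sigma},\varphi\rangle=\frac{(-1)^p}{\Gamma(1-\sigma)}\Big(\frac{\varphi^{(p)}(a)}{a^{\sigma}}-\int_0^a\frac{\varphi^{(p+1)}(t)}{t^{\sigma}}\,dt-\sigma\int_a^\oo\frac{\varphi^{(p)}(t)}{t^{\sigma+1}}\,dt\Big).
\end{equation}
One more integration by parts in the first integral gives a formula valid for $0<\re\sigma<2$. It shows that the growth in closed vertical strips of $\re\la>0$ is at most exponential. Let $f=f_\a$ and $D_0(\la)=\langle Y_{\la_1}\otimes\dots\otimes Y_{\la_d},f\rangle$, so that $D_0(\b)=(-1)^{|\b|}\partial^\b f(0)$. By homogeneity, it is enough to prove (iii) for $h=1$.

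Suppose that $x_j=\b_j\pm\eta>0$ for all $j$, and put $\Lambda=e^{1/\eta}$. By (sm), if $A$ is large, $M_{\b'}\le\Lambda M_\b$ whenever $\max_j|\b_j'-\b_j|\le1$. We apply~\eqref{eq:riesz} in each variable, with $a=\Lambda^{\mp1}$. Apart from a factor $C(1+|y_j|)^2e^{\pi|y_j|/2}$, the derivative of order $\b_j$ is integrated against a measure of mass at most $1/\eta$, and that of order $\b_j\pm1$ against one of mass at most $1/(\eta\Lambda)$. Therefore
\begin{equation}\label{eq:D0}
|D_0(x+iy)|\le C\eta^{-d}\|f\|_1M_\b\prod_j(1+|y_j|)^2e^{\pi|y_j|/2}.
\end{equation}
The same bound, with a constant depending on $x$ and $f$, holds whenever no $x_j$ is an integer.\para

If $G=S_\theta$, let $D=D_0$. Replacing $f(t)$ by $f(\zeta_1t_1,\dots,\zeta_dt_d)$ multiplies $D_0$ by $\zeta^\la$. This is clear for positive $\zeta$, and extends to $\zeta\in S_\theta$ by the identity theorem. Taking $|\zeta_j|=1$ and letting $\arg\zeta_j$ tend to $-\operatorname{sgn}(y_j)\pi\theta_j/2$, we gain the factor $\prod_je^{-\pi\theta_j|y_j|/2}$ in~\eqref{eq:D0}.

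If $G=\R^d$, we first replace $f$ by its component having the parity of $\a_j$ in each $t_j$. This preserves the derivatives at $0$ and does not increase the norms. Then $D_0$ vanishes on the hyperplanes $\la_j=p$ with $p\in\N$ and $p-\a_j$ odd. Hence
$$
D(\la):=D_0(\la)\Big/\prod_j\cos\big(\pi(\la_j-\a_j)/2\big)
$$
is holomorphic, and by the maximum principle it still has at most exponential growth. For $x_j=\b_j\pm\eta$, the $j$th cosine has modulus at least $\eta e^{\pi|y_j|/2}/2$.\para

In both cases (i) holds, and we have the estimates in (ii) and (iii) for $x$ with non-integer coordinates, respectively for $x_j=\b_j\pm\eta$. The three lines theorem, applied in each variable, completes the proof.
\end{proof}

\subsection{The indices along lattice directions}

\begin{proposition}\label{prop:lattice}
If $\B$ is surjective in $G$, in the Roumieu or in the Beurling case, then $\ga_v(\M)>\tau_v$ for every $v\in\V$ with $\tau_v\ne0$. If $\ga(\M)>0$, this also holds when $\tau_v=0$.
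\end{proposition}

\begin{proof}
Since $\ga_v(\M)\ge0$, we may assume $\tau_v\ge0$. Given $\a\in\N_0^d$, put $n=1+|\a|$ and $\mu_k=m_v(\a+kv)$, a nondecreasing sequence. We claim that there is $K\in\N$, independent of $\a$, such that
\begin{equation}\label{eq:double}
\mu_k>2|v|^{\tau_v}(1+k/n)^{\tau_v}\mu_0\qquad\text{for some }k\le Kn .
\end{equation}
If so, from any point one can move along $v$ in such a way that $m_v(\b)/(1+|\b|)^{\tau_v}$ at least doubles, while $1+|\b|$ is multiplied by at most $1+K|v|$. Iterating, and using the monotonicity of $\mu_k$ between consecutive stops, we get $\ga_v(\M)\ge\tau_v+\log2/\log(1+K|v|)$. In what follows the constants depend neither on $\a$ nor on $K$.\para

Suppose that $\tau_v=0$ and $\ga(\M)>\ep>0$. We apply Lemma~\ref{lem:tangent}(i) at the point $\a+nv$. For $\b=\a$ it shows that $\nabla\ell_{\a+nv}\cdot v\ge\log\mu_0-C$. For $\b=\a+Knv$ it then gives $\log(\mu_{Kn}/\mu_0)\ge\ep\log K-C$, and \eqref{eq:double} follows.\para

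Suppose now that $\tau_v>0$ and that \eqref{eq:double} fails for some $\a$ and a large $K$. Let $D$ correspond to the multi-index $\a+3nv$, working in its face, and put
$$
F(s)=\frac{D(\a+sv)}{M_\a\,\mu_0^{\,s}},\qquad \re s>0 .
$$
Then $|F(3n)|\ge1$, and $F$ vanishes at the other positive integers in $3n+(2/\tau)\Z$. We have
$$
\log|F(x+iy)|\le\tau_vx\log(1+x/n)+\tfrac\pi2(\tau-\tau_v)|y|+C\big(n+x+\log(1+|y|)\big)
$$
for $1\le x\le Kn$. For integer $x$ this follows from the failure of~\eqref{eq:double} and Lemma~\ref{lem:mellin}(iii), with $\b=\a+xv$ and $\eta=A^{-1-|\b|}$. For the remaining $x$ we use the three lines theorem.

Let $F_1(s)=F(s)\,z/\sin z$, where $z=\pi\tau(s-3n)/2$. This function is holomorphic. For $2\le x\le Kn-1$ it satisfies the same estimate with $-\tau_v$ in place of $\tau-\tau_v$; near the integers one applies the maximum principle in discs of radius $1/4$. Writing $s=n(2+\sigma)$, and now $\sigma=x+iy$ with $0\le x\le K-3$, we obtain
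$$
\tfrac1n\log|F_1(n(2+\sigma))|\le\tau_v\big(x\log x-\tfrac\pi2|y|\big)+C_1\big(1+x+\log|1+\sigma|\big)
$$
for some $C_1>0$. Since $\re(\sigma\log\sigma)\ge x\log|\sigma|-\frac\pi2|y|$, the subharmonic function
$$
V(\sigma)=\tfrac1n\log|F_1(n(2+\sigma))|-\tau_v\re(\sigma\log\sigma)-C_1\big(1+x+\log|1+\sigma|\big)
$$
satisfies $V(\sigma)\le\tau_v\,x\log\cos(\arg\sigma)\le0$, whereas $V(1)\ge-3C_1$.

Choose $\phi\in(0,\pi/2)$ with $\tau_v\log\cos\phi=-4C_1$, and consider the region $|\arg\sigma|<\phi$, $|\sigma|<K-3$. The function $V+4C_1x$ is nonpositive on the two radii and at most $4C_1K$ on the arc. The harmonic measure of the arc at $1$ is $O(K^{-\pi/(2\phi)})$. Hence $C_1\le O(K^{1-\pi/(2\phi)})$, which is false for large $K$.
\end{proof}

\subsection{Convexity}

\begin{proposition}\label{prop:convex}
\begin{enumerate}[(i)]
\item If $\B:\A_{(\M)}(\R^d)\to\Lambda_{(\M)}$ has a continuous linear right inverse, then $\M$ is (uc).
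\item If $\B$ is surjective in $S_\theta$, in the Roumieu or in the Beurling case, then $\ga(\M^\theta)\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) we take the functions in~\eqref{eq:falpha} from the right inverse, so that $\|f_\a\|_h\le A_h^{|\a|}$ for every $h>0$. We put $N_\b=M_\b$ and $\widetilde D(\la)=D(\la)\prod_j(1+\la_j)^{-2}$. In case (ii) we fix $\de>0$ and put $N_\b=M_\b^{\theta-\de\one}$ and $\widetilde D(\la)=D(\la)\prod_jg_{1-\theta_j+\de}(\la_j)$. We work in the face of $\a$.

By Lemma~\ref{lem:mellin} and~\eqref{eq:gc}, $\widetilde D$ is bounded in the tubes over compact sets. Hence $\Phi(x)=\log\sup_y|\widetilde D(x+iy)|$ is convex. Let $\ell$ be an affine function supporting $\Phi$ at $\a$. Then $\ell(\a)\ge\log N_\a-C|\a|$ and, for $0<\eta\le A^{-1-|\b|}$,
$$
\ell(\b+\eta\one)\le\log\big(\|f_\a\|_h\,h^{|\b|}N_\b\big)+\log^+h+2d\log(1/\eta)+C(1+|\b|).
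$$
Take first $\b=\a-\one$, $h=C_0$ and $\eta=A^{-1-|\b|}$. By (sm) we find $\nabla\ell\cdot\one\ge-C_2^{|\a|}$ for some $C_2\geq1$. For arbitrary $\b$ in the face, we now choose $\eta=A^{-1-|\b|}C_2^{-|\a|}$, so that $\ell(\b)\le\ell(\b+\eta\one)+1$. Thus $\ell_\a:=\ell-\ell(\a)+\log N_\a$ satisfies $\ell_\a(\a)=\log N_\a$ and
\begin{equation}\label{eq:support}
\ell_\a(\b)\le\log\big(\|f_\a\|_h\,h^{|\b|}N_\b\big)+\log^+h+C(|\a|+|\b|)
\end{equation}
in the face of $\a$, with $C$ independent of $h$. We are free to choose the coefficients of $\ell_\a$ in the remaining variables.\para

(i) Letting $h$ be small in~\eqref{eq:support}, we get the inequality in (uc) for $\b$ in the face of $\a$. Since $\log M_\b/|\b|\to\oo$, we can make the free coefficients so negative that $\ell_\a(\b)\le\frac12\log M_\b$ outside the face. There $E_\a(\b)\ge\frac12\log M_\b\ge H|\b|-C_H$.\para

(ii) Take $h=C_0$. For $\a=\one$, \eqref{eq:support} shows that $\log N_\b\ge-C(1+|\b|)$. So $N_\b':=N_\b|\b|^{\de|\b|}$ satisfies $\log N'_\b/|\b|\to\oo$. For a suitable $C$, the affine function
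$$
\b\mapsto\ell_\a(\b)+\de|\b|\log|\a|-C(|\a|+|\b|)
$$
lies below $\log N_\b'$ in the face of $\a$, and everywhere if the free coefficients are negative enough. At $\a$ it differs from $\log N'_\a$ by $O(|\a|)$. Hence $(N'_\b)=\M^{\theta-2\de\one}$ is equivalent to an (lc) sequence, and $\ga(\M^\theta)\ge-2\de$ for every $\de>0$.
\end{proof}

\section{Main theorems}

\subsection{The theorems of Borel and Borel--Ritt}

\begin{theorem}\label{th:real}
Let $\M$ be a weight sequence in $\N_0^d$ with (sm). The following are equivalent:
\begin{enumerate}[(i)]
\item $\B:\A_{(\M)}(\R^d)\to\Lambda_{(\M)}$ has a continuous linear right inverse,
\item $\M$ has extension operators in $\R^d$,
\item $\M$ is (uc) and $\B:\A_{(\M)}(\R^d)\to\Lambda_{(\M)}$ is surjective,
\item $\M$ is (uc) and $\B:\A_{\{\M\}}(\R^d)\to\Lambda_{\{\M\}}$ is surjective,
\item $\M$ is (uc) and $\ga_v(\M)>1$ for every $v\in\V$.
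\end{enumerate}
In particular, if $\ga(\M)>0$, each of the two Borel maps is surjective if and only if $\ga_v(\M)>1$ for every $v\in\V$.
\end{theorem}

\begin{proof}
(v) $\Rightarrow$ (ii) By Lemma~\ref{lem:tangent}, $\M$ is $1$-admissible, and Proposition~\ref{prop:ext} applies.\para

(ii) $\Rightarrow$ (i) $\Rightarrow$ (iii) and (ii) $\Rightarrow$ (iv) These follow from Proposition~\ref{prop:convex}(i).\para

(iii) $\Rightarrow$ (v) and (iv) $\Rightarrow$ (v) Apply Proposition~\ref{prop:lattice}, with $\tau_v=1$.
\end{proof}

\begin{theorem}\label{th:sector}
Let $\M$ be a weight sequence in $\N_0^d$ with (sm), and let $\theta\in(0,\oo)^d$. The following are equivalent:
\begin{enumerate}[(i)]
\item for some $\de>0$, $\B$ is surjective in $S_{\theta+\de\one}$ in the Roumieu or in the Beurling case,
\item for some $\de>0$, $\M$ has extension operators in $S_{\theta+\de\one}$,
\item $\ga(\M^\theta)>0$, and $\ga_v(\M)>2+v\cdot(\theta-\one)$ for every $v\in\V$.
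\end{enumerate}
If $\ga(\M)>0$ and $\ga(\M^\theta)>0$, they are also equivalent to the surjectivity of $\B$ in $S_\theta$ itself, in either case.
\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (ii) Take $\ep>0$ with $\ga(\M^\theta)>3\ep$. By~\eqref{eq:shift}, $\ga_v(\M^\theta)>2$ for all $v$. Choose $\de\in(0,\ep)$ such that $\ga_v(\M^{\theta+2\de\one})>2$ for the finitely many $v$ with $\ep|v|\le2$. Since $\ga(\M^{\theta+2\de\one})>\ep$, Lemma~\ref{lem:tangent}(i) gives~\eqref{eq:B} for this sequence and the remaining $v$, with $s_v=\ep|v|>2$. By the rest of that lemma, $\M^{\theta+2\de\one}$ is $2$-admissible. We conclude by Proposition~\ref{prop:ext}.\para

(ii) $\Rightarrow$ (i) This is clear.\para

(i) $\Rightarrow$ (iii) Propositions~\ref{prop:lattice} and~\ref{prop:convex} give $\ga_v(\M)\ge2+v\cdot(\theta-\one)+\de|v|$ and $\ga(\M^{\theta+\de\one})\ge0$. Now use~\eqref{eq:shift}.\para

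The last assertion follows from Proposition~\ref{prop:lattice} in one direction, and by restriction in the other.
\end{proof}

\begin{remark}
Surjectivity passes to smaller polysectors, so (iii) describes exactly the interior of the set of openings for which $\B$ is surjective. If $\theta\le\one$, then $\ga(\M^\theta)\ge\ga(\M)$, because $(\prod_j\a_j^{(1-\theta_j)\a_j})_\a$ is (lc). For $d=1$ the conditions reduce to $\ga(\M)>1$ and $\ga(\M)>1+\theta$. In both theorems, the sufficiency of the conditions on the indices does not require (sm).
\end{remark}

\begin{corollary}
Let $\M$ be a weight sequence with (sm) and $\ga(\M)>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item for every $a\in\Lambda_{\{\M\}}$ there is a complex measure $\mu$ on $[0,\oo)^d$ with $(\int\xi^\a d|\mu|)_\a\in\Lambda_{\{\M\}}$ and $\int\xi^\a d\mu=a_\a$ for all $\a$,
\item $\ga_v(\M)>2$ for every $v\in\V$.
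\end{enumerate}
\end{corollary}

\begin{proof}
If (ii) holds, we add up dilates of the measures in Lemma~\ref{lem:measures}, as in the proof of Proposition~\ref{prop:ext}. If (i) holds, the Laplace transform shows that $\B$ is surjective in $S_\one$, where $\tau_v=2$.
\end{proof}

\subsection{Multi-anisotropic Gevrey sequences}

Let $p$ be the maximum of finitely many linear forms, and assume that it is positive on $[0,\oo)^d\setminus\{0\}$. With the Newton polytope $\Pi=\{x\ge0:p(x)\le1\}$ we associate the weight sequence
$$
M^\Pi_\a=\exp\big(p(\a)\log^+p(\a)\big),\qquad\text{so that}\qquad \M^\Pi\approx\big(|\a|^{p(\a)}\big)_\a .
$$
The Gevrey class of order $s$ corresponds to $p(x)=s(x_1+\dots+x_d)$.

\begin{corollary}\label{cor:polytope}
For the sequence $\M^\Pi$, in both the Roumieu and the Beurling case:
\begin{enumerate}[(i)]
\item $\B$ is surjective in $\R^d$ if and only if $\Pi\cap\Z^d=\{0\}$.
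\item $\B$ is surjective in $S_\theta$ if and only if $p(v)>2+v\cdot(\theta-\one)$ for every $v\in\V$.
\end{enumerate}
Whenever $\B$ is surjective, extension operators exist.
\end{corollary}

\begin{proof}
The sequence $\M=\M^\Pi$ has (sm). Also $\ga(\M)>0$, since $p(x)-\ep\one\cdot x$ is a function of the same kind for small $\ep$. Let us see that $\ga_v(\M)=p(v)$. Put $n_k=1+|\a+kv|$ and $d_k=p(\a+(k+1)v)-p(\a+kv)$. Then $\log m_v(\a+kv)=d_k\log n_k+O(1)$, uniformly in $\a$ and $k$. As $p$ is convex and Lipschitz, $d_k$ is nondecreasing and
$$
kd_k\ge p(\a+kv)-p(\a)\ge kp(v)-C|\a|.
$$
Since $\log(n_k/n_0)\le k|v|/n_0$, it follows that
$$
d_k\log n_k-d_0\log n_0\ge d_k\log(n_k/n_0)\ge p(v)\log(n_k/n_0)-C .
$$
Thus $\ga_v(\M)\ge p(v)$, and the line through $\a=0$ gives equality.

Now (i) follows from Theorem~\ref{th:real}, and the necessity in (ii) from Proposition~\ref{prop:lattice}. Conversely, suppose that $p_\theta(x):=p(x)-x\cdot(\theta-\one)$ exceeds $2$ on $\V$, and so on $\N_0^d\setminus\{0\}$. By Dirichlet's approximation theorem, every ray from $0$ in the orthant passes arbitrarily close to points of $\N_0^d\setminus\{0\}$. As $p_\theta$ is Lipschitz and homogeneous, it is positive on $[0,\oo)^d\setminus\{0\}$. Hence $\M^\theta\approx(|\a|^{p_\theta(\a)})_\a$ has positive index, and Theorem~\ref{th:sector} applies.
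\end{proof}

Two examples show the difference with the theory in one variable.
\begin{itemize}
\item[(i)] Let $d=2$ and $p(x)=s\max(x_1,x_2)$. Borel's theorem holds if and only if $s>1$. For $s\le2$ the class contains no nonzero function with compact support, since its Fourier transform would be $O(\exp(-c|\xi_1\xi_2|^{1/s}))$, and so would vanish on every line through $0$ other than the axes. The Borel--Ritt theorem holds if and only if
$$
\theta_1<s-1,\qquad\theta_2<s-1,\qquad\theta_1+\theta_2<s .
$$
The last inequality comes from $v=(1,1)$.
\item[(ii)] Fix $b\in(0,\oo)^d$, and let $\Pi$ be the convex hull of $b$ and $\{x\ge0:|x|\le\ep\}$. For small $\ep$, Borel's theorem fails exactly when the segment $(0,b]$ contains a lattice point. Thus any $v\in\V$ with $v\ge\one$ may be the only obstruction, while in an irrational direction $b$ may be as large as we please.
\end{itemize}

\section{An example involving small divisors}

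Let $\kappa>0$ be irrational, and let $p_i/q_i$ be its convergents. We put $\rho(\b)=\b_1-\kappa\b_2$ and $\rho_i=\rho(p_i,q_i)$, so that $|\rho_i|<1/q_{i+1}$. Recall that $\kappa$ is a \textit{Brjuno number} if
$$
\sum_i\frac{\log q_{i+1}}{q_i}<\oo .
$$
This is the optimal condition for the linearization of holomorphic germs, see~\cite{Br,Yo}. We consider the sequence
$$
M_\b=\exp\big(\rho(\b)^2\big),\qquad\b\in\N_0^2 .
$$
It is (lc), but not a weight sequence, as it stays bounded along $(p_i,q_i)$. Since $m_v(\a+kv)/m_v(\a)=e^{2k\rho(v)^2}$, we have $\ga_v(\M)=\oo$ for every $v$ and every $\kappa$.

\begin{theorem}\label{th:brjuno}
The map $\B:\A_{\{\M\}}(\R^2)\to\Lambda_{\{\M\}}$ is surjective if and only if $\kappa$ is a Brjuno number.
\end{theorem}

In the proof we use the coordinates $\zeta(s,t)=(e^s,e^{t-\kappa s})$, in which $\zeta^\b=e^{\rho(\b)s+\b_2t}$.

\subsection{Sufficiency of the Brjuno condition}

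Let $Q$ be a polynomial such that
$$
u(s,t):=\log|Q(\zeta(s,t))|-(\re s)^2/4
$$
is nonpositive for real $s$ and real $t\le0$. The function $u$ has the periods $2\pi i(k,\kappa k+l)$, with $k,l\in\Z$. For $T\ge0$, its supremum $m(T)$ over $s\in\C$, $\re t\le-T$ is finite.

Suppose that $m(T)\le m$, where $m>0$. For real $t\le-T$, the function $u+(\im s)^2/4$ is subharmonic in $s$. It is nonpositive on $\R$ and at most $2m$ for $|\im s|\le2\sqrt m$. Hence $u(s,t)\le\sqrt m\,|\im s|$ in this strip, and trivially also outside it.

Let $q=q_i$ and $0\le\im s\le2\pi$. By periodicity, $u(s,t)\le2\pi q\sqrt m$ on the half-lines
$$
\re t\le-T,\qquad\im t\in2\pi(\kappa k+\Z),\qquad0\le k<q .
$$
They cut the half-plane into half-strips of width at most $6\pi/q$, in which $u(s,\cdot)$ is subharmonic and at most $m$. By the two-constants theorem, there is an absolute constant $c$ such that
$$
m(T+c/q)\le2\pi q\sqrt m+m/4\le m/2\qquad\text{if }q\le\sqrt m/(8\pi).
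$$

We start with $T=0$ and $m=2^J\geq m(0)$, and apply this for $m=2^j$, $j=J,J-1,\dots,10$, always with the largest allowed $q_i$. Each $q_i$ is used at most $1+2\log_2q_{i+1}$ times. Therefore
$$
m(T_0)\le2^9,\qquad\text{where}\quad T_0:=c\sum_i\frac{1+2\log_2q_{i+1}}{q_i}<\oo
$$
does not depend on $Q$. Cauchy's inequality on the torus $\re s=2\rho(\a)$, $\re t=-T_0$ gives $|Q_\a|\le A^{1+|\a|}/M_\a$.

The functions $(s,r)\mapsto Q(e^s,re^{-\kappa s})e^{-s^2/4}$ belong to $C_0(\R\times[0,1])$, and $e^{\rho(\b)s}\le M_\b e^{s^2/4}$. As in Lemma~\ref{lem:measures}, we get measures with $\int\xi^\b d\mu_\a=\de_{\a\b}$ and $\int\xi^\b d|\mu_\a|\le A^{1+|\a|}M_\b/M_\a$. Their Fourier transforms yield~\eqref{eq:chi} for $h=1$, which suffices in the Roumieu case.

\subsection{Necessity of the Brjuno condition}

Suppose that $\kappa$ is not a Brjuno number, and that $f\in\A_{\{\M\}}(\R^2)$ satisfies $\partial^\b f(0)=\de_{\a\b}$ for $\a=(2,2)$. Let $\varphi\ge0$ be a nonzero even test function supported in $1\le|\eta|\le2$. Using Fourier multipliers, with $D_j=-i\partial_j$, put
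$$
g(\xi)=\big(\varphi(D_1/\xi_1)\varphi(D_2/\xi_2)f\big)(0),\qquad\xi\in(0,\oo)^2 .
$$
The inverse Fourier transform of $\eta^{-k}\varphi(\eta)$ has $L^1$ norm $O((1+k)^2)$. Hence $|g(\xi)|\le C^{1+|\b|}M_\b\,\xi^{-\b}$ for all $\b$, and $g$ is bounded and rapidly decreasing. Taking $\b=(p_i,q_i)$ and letting $i\to\oo$, we see that $g(\zeta(s,t))=0$ for $t$ greater than some $t_0$. From now on we write $\xi=\zeta(s,t+t_0)$, so that $g$ vanishes for $t>0$.

For even $k\ge2$ we have
$$
\int_\ep^R\xi^{k-1}\varphi(\eta/\xi)\,d\xi=c_k\eta^k\big(\Psi_k(\eta/R)-\Psi_k(\eta/\ep)\big),
$$
where $c_k>0$ and $\Psi_k$ is a test function equal to $1$ near $0$. Letting $\ep\to0$ and $R\to\oo$ (Calder\'on's formula), we find that $\int\xi^{\b-\one}g(\xi)\,d\xi$ is a nonzero multiple of $\partial^\b f(0)$ whenever $\b_1,\b_2\ge2$ are even. Consequently,
\begin{equation}\label{eq:functional}
\int Q(\xi)\,\xi_1\xi_2\,g(\xi)\,d\xi=c\,Q(0),\qquad c\ne0,
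\end{equation}
for all polynomials $Q$ in $\xi_1^2,\xi_2^2$. The function $e^{|s|}\xi_1\xi_2g(\xi)$ is integrable. So, by dominated convergence, we will contradict~\eqref{eq:functional} if we find such polynomials with $Q(0)=1$ which, on $t\le0$, are bounded by $e^{|s|}$ and tend pointwise to $0$.\para

Put $\de_i=\min(1,(\log q_{i+1})/(8q_i))$. The indices with $q_{i+1}<q_i^{20}$ make a finite contribution to the Brjuno series. Hence, for every $R$, there is a finite set $I$ of indices $i\ge R$ with $q_{i+1}\ge q_i^{20}$ and $\sum_{i\in I}\de_i\ge R$. For $i\in I$ define
$$
t_i=\sum_{l\in I,\ l>i}\de_l,\qquad n_i=\lceil q_{i+1}^{1/2}\rceil,\qquad Z_i=\exp\big(2q_i(t+t_i)+2\rho_is-2\big).
$$
Then $Z_i$ is a positive multiple of $\xi_1^{2p_i}\xi_2^{2q_i}$. We take $Q=\prod_{i\in I}(1-Z_i)^{n_i}$. Each factor satisfies
\begin{equation}\label{eq:factor}
n_j\log|1-Z_j|\le2n_jq_j(t+t_j)^++2n_j|s|/q_{j+1},
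\end{equation}
and for large $R$ the last terms add up to at most $|s|/2$. This gives $|Q|\le e^{|s|}$ when $t\le-\sum_I\de_i$.

For any other $t\le0$ there is $i\in I$ with $-\de_i\le t+t_i\le0$. The first term on the right of~\eqref{eq:factor} then vanishes for $j\ge i$. For $j<i$ we have $t+t_j\le i\le q_i$ and $n_j,q_j\le q_i$, so these terms add up to at most $2q_i^4$. If $|s|>q_{i+1}$, then $2q_i^4\le|s|/2$, and $|Q|\le e^{|s|}$. If $|s|\le q_{i+1}$, then $e^{-4}q_{i+1}^{-1/4}\le Z_i\le1$, so the $i$th factor is at most $\exp(-e^{-4}q_i^5)$. For large $R$ we get
$$
\log|Q|\le|s|/2+2q_i^4-e^{-4}q_i^5\le|s|/2-R .
$$
Every point with $t\le0$ falls in this last case once $R$ is large enough. Letting $R\to\oo$, we complete the proof of Theorem~\ref{th:brjuno}.\qed

\begin{corollary}
There is a weight sequence in $\N_0^2$ with (sm) for which the Roumieu Borel map in $\R^2$ is surjective, while the Beurling one has no continuous linear right inverse.
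\end{corollary}

\begin{proof}
Let $\kappa$ be a Brjuno number, $l_n=\log(e+n)$, $L_n=l_0\cdots l_{n-1}$ and $N_\b=M_\b L_{|\b|}$. This is a weight sequence with (sm). Let $\chi_\a$ be the functions obtained above for $\M$, and put $n=|\a|$. Since $l_n^{k-n}\le L_k/L_n$ for all $k$, the functions $l_n^{-n}\chi_\a(l_n\,\cdot)$ satisfy~\eqref{eq:chi} for $(N_\b)$ and $h=1$. So the Roumieu map is surjective.

If $(N_\b)$ were (uc), then $\ell_\a(0)\le C_1|\a|$. Taking $H=C_1+1$ and an integer $K\ge C_H+1$, we would get $\log N_{K\a}-K\log N_\a\ge|\a|$ for all $\a\ne0$. But for $\a=(p_i,q_i)$ the left-hand side is $o(|\a|)$ as $i\to\oo$. We conclude by Theorem~\ref{th:real}.
\end{proof}

\end{document}
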